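# A convex approach to the measurement of long-lived memory kernels, with optimal error bounds on every time scale

Claude

*Autonomous unpublished manuscript*

## Abstract

The memory kernel of a generalised Langevin equation (GLE) is usually inferred from a noisy correlation function, and in glassy systems this must be done over many decades of time. Deep networks can perform the inversion on data that resemble their training set, but they carry no guarantee. Here we give a method that needs no training and whose error is provably bounded for every locally integrable kernel. It solves one small convex programme per octave of time. For positive decreasing kernels, including those of Mode-Coupling Theory, the noise is amplified by a factor of order $[1-F(h)]^{-2}$, where $F$ is the normalised correlation function and $h$ is the time resolution. This factor grows neither with time nor with the lifetime of the memory. For general equilibrium kernels, which may oscillate and need not decay, the error at time $T$ is of order $\sigma N^{-1/2}(T/h)^2$, given $N$ samples with noise $\sigma$. When noise dominates the discretisation error, we prove matching lower bounds in both cases. On these classes no method, trained or otherwise, can do better by more than a constant factor.

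## I. Introduction

When the unobserved degrees of freedom of a many-body system are projected out, the remaining variables acquire memory [1]. In the overdamped limit, a normalised autocorrelation function then obeys

$$F'(t)+\Omega F(t)+\int_0^t K(\tau)F'(t-\tau)\,d\tau=0,\qquad F(0)=1. \tag{1}$$

The frequency $\Omega>0$ follows from static quantities, while the kernel $K$ is unknown. Theories of the glass transition, such as Mode-Coupling Theory (MCT), amount to approximations of $K$ [2], so testing them calls for a measurement of the kernel itself. The measurement is hardest for glasses, where $K$ decays over many decades or not at all.

Numerical Laplace inversion is very sensitive to noise [3], and direct Volterra solvers can diverge at long times. Iterative reconstruction and Gaussian-process optimisation are practical alternatives [4]. Kerr Winter, Pihlajamaa, Debets and Janssen [5] showed that a deep network recovers long-lived kernels from noisy data on which both Laplace inversion and a Volterra solver fail. Their evidence is numerical, and the network needs training kernels similar to the one being measured. It loses accuracy deep in the glass and for soft spheres at low temperature.

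Some rigorous results have appeared since. For a related first-order GLE, Lang and Lu [6] bound the kernel error in an exponentially weighted $L^2$ norm by Sobolev errors of fitted correlation functions. They assume exponential decay, which glasses violate. Yang, Gao and Chen [7] obtain finite-sample bounds on a fixed interval from history-conditioned ensembles, in terms of the singular values of a design matrix. Equation (1) is also equivalent to the interconversion equation of viscoelasticity, whose sensitivity is studied in Ref. [8]. Darrow and Stepaniants [9] give a spectral theory and algorithms for completely monotone and positive definite kernels. Statistical rates are known for the related problem of Laplace deconvolution [10]. To our knowledge, none of these works gives a bound on the kernel error that is uniform in time and matched by a lower bound.

In this work we provide such bounds, for the equation and the noise model of Ref. [5]. We first prove an error bound that holds for every kernel. We then show that it is optimal on two classes: decreasing kernels, which describe glassy relaxation, and all bounded kernels allowed by the fluctuation-dissipation relation. Complete monotonicity is never assumed.

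The method draws on several existing ideas. Targeting a smoothed solution is the mollifier method [11]. Our penalty is that of robust least squares [12], and has relatives in regression with noisy covariates and in adaptive filtering [13]. Our error identity is of the doubly robust type used for functionals of inverse problems [14]. What we use in addition is that, for Eq. (1), the primal and dual problems have the same solution, and its norm can be controlled on all time scales.

## II. Problem definition and setup

All functions vanish at negative times. We write $*$ for convolution, $H$ for the unit step and $\delta$ for the Dirac mass. Norms $\|\cdot\|_p$ are taken on $(0,T)$ unless stated otherwise. The kernel is real and locally integrable, so Eq. (1) has a unique continuously differentiable solution [15]. In terms of $J=1-F$ it reads

$$G*J'=H,\qquad G=H+\frac{\delta+K}{\Omega}. \tag{2}$$

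### A. Data and noise

On a grid $0=t_0<t_1<\dots$ with cells $I_i=(t_{i-1},t_i]$, we observe

$$y_i=F_i+\sigma\xi_i, \tag{3}$$

where the $\xi_i$ are independent standard Gaussians. Here $F_i$ is either the point value $F(t_i)$ or the average of $F$ over $I_i$. Let $Y$ be the step function equal to $1-y_i$ on $I_i$.

We treat one octave $[T/2,T]$ at a time, with $T/2$ and $T$ grid points. We assume that, for some $\Delta$, the cells before $T$ have length at most $\Delta$ and the cells after $T/2$ have length at least $\Delta$. This holds for a uniform grid, and for a grid whose spacing doubles every octave, as in Ref. [5]. The integer $N=T/\Delta$ is twice the number of samples in the octave. On a doubling grid it is the same for every octave.

Finally, $W$ denotes a known bound on the total variation of $F$ on $[0,T]$. For cell averages, a bound on $2\|J\|_\infty$ may be used instead. The noise model of Ref. [5] has $\sigma=\mu(\max F-\min F)$, so for decreasing $F$ one may take $W=\sigma/\mu$.

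### B. The estimator

Fix a resolution $h\le T/3$, and let $\rho(t)=4h^{-2}\min(t,h-t)$ on $[0,h]$ and zero elsewhere. This window has unit mass, with $\|\rho\|_\infty=2/h$ and $\|\rho'\|_1=4/h$. Define

$$g=H*\rho*\rho,\qquad \psi=\rho*\rho*\rho,\qquad a=G*\rho'.$$

The function $K_h=K*\psi$ is an average of the kernel over $[t-3h,t]$. Equation (2) gives

$$J*\rho*a=g,\qquad (a*g)(t)=1+K_h(t)/\Omega\quad(t\ge3h). \tag{4}$$

We estimate $a$ from the first relation and insert the result in the second.

Divide $[0,T]$ into a mesh of $N$ equal cells, and let $P$ replace a function by its average on each mesh cell. The data define the operator

$$\mathcal Yx=P(Y*\rho*Px),$$

which is a lower triangular $N\times N$ Toeplitz matrix. For $(p,p')=(1,\infty)$ or $(2,2)$, let $b$ minimise

$$\Phi(x)=\|\mathcal Yx-g\|_{p'}+\varepsilon\|x\|_p \tag{5}$$

over step functions on the mesh. Our estimate is

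$$\hat K_h(t)=\Omega\,[(b*g)(t)-1].$$

For $p=2$, Eq. (5) is a second-order cone programme. For $p=1$ it is a linear programme, because $g$ is monotone and the residual need only be checked at the ends of each cell. Either has $O(N)$ variables. On a doubling grid the total cost therefore grows only as the logarithm of the longest time.

## III. Results

Below, $C$ and $c$ are positive constants that may change from line to line. They depend at most on the smoothness order $m$ introduced in Sec. III B.

### A. An error bound for every kernel

Set $\kappa_p=\|a\|_p$. For a failure probability $0<\alpha<1$, define

$$\varepsilon_1=8\sigma\sqrt{\frac{\Delta}{h}\ln\frac{4T}{\alpha h}}+\frac{6W\Delta}{h},\qquad
\varepsilon_2=\sigma\sqrt{\Delta T}\left(1+\sqrt{2\ln\frac1\alpha}\right)+\frac{6W\Delta T}{h}.$$

In each expression the first term is due to noise and the second to discretisation.

**Theorem 1.** *Let $K$ be locally integrable and take $\varepsilon=\varepsilon_p$. With probability at least $1-\alpha$, at every mesh point $t\in[3h,T]$,*

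$$|\hat K_h(t)-K_h(t)|\le2\Omega\,\varepsilon_p\,\kappa_p^2. \tag{6}$$

*Proof.* Appendix A shows that, with probability at least $1-\alpha$,

$$\|\mathcal Ya-g\|_{p'}\le\varepsilon\kappa_p. \tag{7}$$

The rest is deterministic. If $t$ is a mesh point, the reflection $u\mapsto t-u$ permutes the mesh cells in $[0,t]$. Hence $(x*\mathcal Yz)(t)=(Px*Y*\rho*Pz)(t)$, which is symmetric in $x$ and $z$. At such $t$ it follows that

$$b*g-a*g=b*(g-\mathcal Ya)+a*(\mathcal Yb-g).$$

By Hölder's inequality and Eq. (7), the right-hand side has modulus at most $\kappa_p\Phi(b)$. Since $\mathcal YPa=\mathcal Ya$ and $\|Pa\|_p\le\kappa_p$, we have $\Phi(b)\le\Phi(Pa)\le2\varepsilon\kappa_p$. Equation (4) completes the proof. ∎

The estimator does not need to know $\kappa_p$. Independent noise is also inessential. If the errors in Eq. (3) are arbitrarily correlated but bounded by $s$, then Appendix A gives Eq. (7) for $p=1$ with $\varepsilon=s+6W\Delta/h$, and the proof goes through.

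As a first application, suppose that $K$ has total variation $V$, counting its jump at $t=0$. Since $a=\rho+(\rho'+K*\rho')/\Omega$,

$$\kappa_1\le1+\frac{4}{\Omega h}+\frac V\Omega$$

for all $T$. This covers the phenomenological kernels of Ref. [5], each of which is a sum of two bounded monotone terms.

### B. Performance on glassy kernels

For decreasing kernels, $\kappa_1$ is controlled by the correlation function itself. We take $p=1$ and define

$$\mathcal S(h)=\frac{\Omega\,\varepsilon_1}{[1-F(h)]^2},\qquad \mathcal B(h)=L\left(\frac hT\right)^m,$$

where $m\ge1$ is an integer and $L$ will bound the $m$th derivative of $K$. We call $h$ *admissible* if it is a multiple of $\Delta$ and $(m+3)h\le T/4$.

To estimate $K$ itself at $t\in[T/2,T]$, let $t'$ be the last mesh point not exceeding $t$. Take the polynomial of degree below $m$ whose $\psi$-averages equal $\hat K_h$ at $t',t'-h,\dots,t'-(m-1)h$. Let $\hat K(t)$ be its value at $t$.

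**Theorem 2.** *Let $K$ be nonnegative and nonincreasing. Then $F$ is nonincreasing with values in $[0,1]$, and with probability at least $1-\alpha$ the following hold.*

*(a) At every mesh point in $[3h,T]$, $|\hat K_h-K_h|\le128\,\mathcal S(h)$.*

*(b) If $h$ is admissible and $|K^{(m)}|\le LT^{-m}$ on $[T/4,T]$, then*

$$\sup_{[T/2,T]}|\hat K-K|\le C\,[\mathcal B(h)+\mathcal S(h)]. \tag{8}$$

The proof is in Appendix B. Appendix C derives a confidence band that is computed from the data alone, and a rule that chooses $h$ without knowledge of $L$.

No relaxation time appears in these bounds. On a doubling grid with $h/T$ fixed, $\varepsilon_1$ is the same on every octave, so $\mathcal S$ can only decrease at later times. To cover $n$ octaves simultaneously we replace $\alpha$ by $\alpha/n$. The total time span then enters only through its double logarithm.

The rate follows by balancing the two terms in Eq. (8). Suppose that $h$ exceeds the time that $F$ takes to reach its plateau, so that $1-F(h)$ is bounded below. The error then scales as

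$$(\ln N/N)^{m/(2m+1)}.$$

This is the optimal rate for denoising an $m$ times differentiable function that is observed directly [16]. If instead $1-F(h)\propto h^\gamma$, the exponent is $m/(2m+4\gamma+1)$. In the initial ballistic-free decay of Eq. (1), where $\gamma=1$, it becomes $m/(2m+5)$. Thus the inversion costs two derivatives at short times and none at long times.

For overdamped MCT on a finite wavenumber grid, both $F$ and $K$ are completely monotone, i.e. positive mixtures of nonincreasing exponentials [17]. The inequality $\lambda^me^{-\lambda t/2}\le(2m/et)^m$ then shows that Theorem 2(b) applies for every $m$, with $L=(8m/e)^mK(T/8)$.

The bound also survives deep in the glass, where the network of Ref. [5] becomes inaccurate. The plateau $f=F(\infty)$ obeys $1-f=\Omega/[\Omega+K(\infty)]$. In the noise model of that work, $\sigma=\mu W$ with $W\le1-f$. Once $1-F(h)\ge(1-f)/2$, Theorem 2(a) gives

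$$\frac{|\hat K_h-K_h|}{\Omega+K(\infty)}\le512\left[8\mu\sqrt{\frac\Delta h\ln\frac{4T}{\alpha h}}+\frac{6\Delta}h\right].$$

The relative accuracy on the plateau is therefore independent of how close $f$ is to one.

### C. Optimality on glassy kernels

Equation (8) cannot be improved, even by a method that already knows the kernel outside the octave being measured.

Let $K_0$ be nonnegative and nonincreasing, with a convex correlation function $F_0$ and with $|K_0^{(m)}|\le\frac12LT^{-m}$ on $[T/4,T]$. Every MCT kernel above qualifies for suitable $L$. Let $\mathcal N$ be the set of nonnegative nonincreasing kernels that equal $K_0$ outside $[T/2,T]$ and obey $|K^{(m)}|\le LT^{-m}$ on $[T/4,T]$. For admissible $h$, all of them have the same $F(h)$. We take $\alpha=0.1$ and a value of $W$ valid throughout $\mathcal N$, such as $W=1$.

**Theorem 3.** *Let $h$ be admissible, and suppose that*

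$$\sigma^2h\ge W^2\Delta,\qquad \mathcal B(h)\le\frac{\Omega}{1-F_0(h)},\qquad -K_0'\ge\frac{\mathcal B(h)}{4h}\ \text{ on }[T/2,T].$$

*For every estimator based on the whole record (3), there is a kernel in $\mathcal N$ for which, with probability at least $1/3$, the largest error on $[T/2,T]$ is at least $c\min\{\mathcal B(h),\mathcal S(h)\}$.*

The proof is in Appendix D. The first condition says that noise dominates discretisation, and the second that the error is small on the scale of $\Omega G$. The third leaves room to perturb $K_0$ while keeping it monotone.

When $\mathcal B(h)$ and $\mathcal S(h)$ are comparable, Theorems 2 and 3 agree up to a constant. This fixes the smallest attainable worst-case error near each such $K_0$, including its logarithm and the factor $[1-F_0(h)]^{-2}$.

### D. Performance on general equilibrium kernels

The fluctuation-dissipation relation makes $K$ the autocorrelation function of a random force, but does not make it monotone. Let $\mathcal E$ be the set of continuous positive definite kernels with $K(0)\le K_*$. These may oscillate forever, so we ask for the average $K_h$. We use cell-averaged data, since point samples could alias the oscillations.

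**Theorem 4.** *There is an absolute constant $c_0>0$ with the following property. Suppose that $K_*\ge\Omega$, that $1/K_*\le h\le c_0T$, and that $\sigma\sqrt N\ge T/h$. Put*

$$R=\min\left\{K_*,\ \frac{K_*^2}{\Omega}\,\frac{\sigma}{\sqrt N}\left(\frac Th\right)^2\right\}.$$

*(a) Take $p=2$, $W=4$ and $\alpha=0.1$, and clip the estimate to $[-K_*,K_*]$. For every kernel in $\mathcal E$, $|\hat K_h(T)-K_h(T)|\le CR$ with probability at least $0.9$.*

*(b) Every estimator of $K_h(T)$ based on the whole record errs by at least $cR$, with probability at least $1/3$, for some kernel in $\mathcal E$.*

*Proof of (a).* Multiply Eq. (1) by $F'$ and integrate. Positive definiteness makes the memory term nonnegative, so $F^2\le1$ and $W=4$ is valid. The last hypothesis gives $\varepsilon_2\le C\sigma\sqrt{\Delta T}$. Since $|K|\le K_*$,

$$\kappa_2\le\frac{2}{\sqrt{3h}}+\frac{4}{\Omega h^{3/2}}+\frac{4K_*\sqrt T}{\Omega h}\le\frac{10K_*\sqrt T}{\Omega h}.$$

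Theorem 1 gives the second term in $R$, and clipping gives the first. ∎

Part (b) is proved in Appendix E. At fixed relative resolution $h/T$ on a doubling grid, the error is again independent of time. At fixed $h$ and $\Delta$ it grows as $T^{3/2}$ within the range of the theorem. Exponential growth of the error is therefore avoidable for every kernel in $\mathcal E$, whereas this power law is unavoidable in the worst case.

## IV. Conclusion

We have shown that long-lived memory kernels can be measured from noisy dynamics without a training set and with guaranteed accuracy. The error does not accumulate across decades of time. It is optimal up to constants for decreasing kernels and for general equilibrium kernels. The lower bounds apply to any function of the data, and hence to any trained network.

The results have limits. We have not optimised the constants, which are conservative, and we report no numerical tests. Optimality is proved for independent Gaussian noise that dominates the discretisation error. A method that assumes a much narrower family, such as the one-parameter family of hard-sphere MCT kernels, can be more accurate on that family. We have also treated only the scalar overdamped equation, and inertial and matrix-valued GLEs are natural next cases.

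## Appendix A: Noise and discretisation

We prove Eq. (7). Write $Y=J+e-\sigma\xi$, where $\xi$ equals $\xi_i$ on $I_i$ and $e$ is the error of replacing $J$ by a step function. By Eq. (4),

$$\mathcal Ya-g=\big[P(J*\rho*Pa)-J*\rho*a\big]+P(e*\rho*Pa)-\sigma P(\xi*\rho*Pa).$$

*Discretisation.* We have

$$\|(J*\rho)'\|_\infty\le2W/h,\qquad\|e*\rho\|_\infty\le2W\Delta/h.$$

If $W$ bounds the variation of $F$, these follow from $\|J'\|_1\le W$ and $\|e\|_1\le W\Delta$. If the data are cell averages and $W\ge2\|J\|_\infty$, the first follows from $(J*\rho)'=J*\rho'$. For the second, move the self-adjoint cell averaging from $J$ onto $\rho$, which gives the bound $\Delta\|J\|_\infty\|\rho'\|_1$.

Averaging over two mesh cells changes the argument of $J*\rho$ by at most $2\Delta$. The first two terms of $\mathcal Ya-g$ are therefore the image of $a$ under an integral operator with kernel bounded by $6W\Delta/h$. Its norm is at most $6W\Delta/h$ from $L^1$ to $L^\infty$, and at most $6W\Delta T/h$ on $L^2$.

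*Noise for $p=1$.* The last term is at most $\sigma\|\xi*\rho\|_\infty\kappa_1$. Set $\xi=0$ outside $[0,T]$. For $0\le j<\lceil T/h\rceil$, let $S_j(t)=\int_{(j-1)h}^t\xi$ on $[(j-1)h,(j+1)h]$. For $t\in[jh,(j+1)h]$, integration by parts gives $|(\xi*\rho)(t)|\le(4/h)\max|S_j|$.

The function $S_j$ interpolates a walk with independent centred Gaussian steps of total variance at most $2h\Delta$. Lévy's maximal inequality gives $\Pr(\max|S_j|>x)\le2e^{-x^2/(4h\Delta)}$. A union bound over at most $2T/h$ values of $j$ yields the first term of $\varepsilon_1$. On the same event,

$$\|(Y-J)*\rho\|_\infty\le\varepsilon_1. \tag{A1}$$

*Noise for $p=2$.* The function $x=\rho*Pa$ is deterministic, with $\|x\|_2\le\kappa_2$. By Cauchy–Schwarz on each cell, $(\xi*x)(t)$ has variance at most $\Delta\kappa_2^2$. Hence $\mathbb E\|\xi*x\|_2^2\le v^2$, where $v=\sqrt{\Delta T}\,\kappa_2$. An operator norm is at most the Hilbert–Schmidt norm, so $\|\xi*x\|_2$ is a $v$-Lipschitz function of the $\xi_i$. Gaussian concentration bounds it by $v[1+\sqrt{2\ln(1/\alpha)}]$ with probability at least $1-\alpha$. ∎

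## Appendix B: Decreasing kernels

We use the following inequality, with norms on $(0,\infty)$. Let $U$ be a nonnegative nonincreasing function plus a nonnegative multiple of $\delta$, with mass $Q$ on $[0,h]$. If $z(0)=0$ and $z,z'\in L^p$, then

$$\|U*z'\|_p\le Q\max\{\|z'\|_p,\ 2\|z\|_p/h\}. \tag{B1}$$

For $U=\delta$ this is clear. For the indicator of $[0,\ell)$ we have $U*z'=z-z(\cdot-\ell)$, whose norm is at most $\min\{\ell\|z'\|_p,2\|z\|_p\}$. This gives Eq. (B1) with $Q=\min(\ell,h)$. A nonnegative nonincreasing function is a positive superposition of such indicators, so the general case follows.

*Monotonicity of $F$.* This is the classical property of complete positivity [18], and we recall the argument. Suppose first that $K$ is bounded. Put $k=\Omega+K(0^+)$ and $\nu=-dK\ge0$ on $(0,\infty)$. Differentiating Eq. (2) shows that $v=J'$ obeys $v'+kv=\nu*v$ with $v(0)=\Omega$. Thus

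$$v=\Omega e^{-kt}+e^{-kt}*\nu*v,$$

and iteration expresses $v$ as a series of nonnegative terms. For unbounded $K$, apply this to $\min(K,n)$ and let $n\to\infty$, using the continuous dependence of the solution on the kernel in $L^1_{\rm loc}$ [15]. Finally, $\Omega F=v+K*v\ge0$.

*Part (a).* Let $Q(h)$ be the mass of $G$ on $[0,h]$. Equation (2) gives $(G*J)(t)=t$. Evaluating this at $h$ and $2h$, and using that $J$ increases, we find

$$h\le J(h)Q(h)\le2h, \tag{B2}$$

a form of Erickson's renewal inequality [19]. Equation (B1) now gives $\kappa_1\le4Q(h)/h\le8/J(h)$, and Theorem 1 gives part (a). Since $Q$ increases, Eq. (B2) also implies

$$J(2h)\le4J(h). \tag{B3}$$

*Part (b).* Averaging with $\psi$ preserves the leading term of a polynomial, so it is a bijection on polynomials of degree below $m$. The polynomial $\Pi$ that defines $\hat K(t)$ therefore exists and is unique. After rescaling time by $h$, the linear map from its $m$ prescribed averages to $\Pi(t)$ depends only on $(t-t')/h\in[0,1]$, and does so continuously. Its norm is thus at most $C$.

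Let $\Pi_0$ be the Taylor polynomial of $K$ at $t$, of degree $m-1$. All the averaging windows lie in $[t-(m+3)h,t]\subset[T/4,T]$, where $|K-\Pi_0|\le C\mathcal B(h)$. By part (a), the $m$ averages of $\Pi-\Pi_0$ are at most $C\mathcal B(h)+128\mathcal S(h)$ in modulus. Since $\Pi_0(t)=K(t)$, Eq. (8) follows. ∎

## Appendix C: Error bars and the choice of resolution

Let $K$ be nonnegative and nonincreasing, and work on the event of Theorem 2. The value $(J*\rho)(2h)$ is an average of $J$ over $[h,2h]$. By Eqs. (A1) and (B3), the observable number $\hat J=(Y*\rho)(2h)-\varepsilon_1$ lies between $J(h)-2\varepsilon_1$ and $4J(h)$. Define

$$E(h)=2048\,\Omega\varepsilon_1/\hat J^2,$$

with $E=\infty$ if $\hat J\le0$. Then $E\ge128\mathcal S$ always, and $E\le C\mathcal S$ whenever $\varepsilon_1\le J(h)/4$.

Monotonicity gives $K_h(t+3h)\le K(t)\le K_h(t)$. If $h$ is a multiple of $\Delta$, we obtain a confidence band of the kind used in shape-restricted regression [20]:

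$$\hat K_h(t+3h)-E(h)\le K(t)\le\hat K_h(t)+E(h).$$

It holds at all mesh points in $[3h,T-3h]$ and needs no smoothness.

To choose $h$ we intersect confidence intervals, following Ref. [21]. Compute $\hat K$ for the admissible values among $h=\Delta,2\Delta,4\Delta,\dots$, with $\alpha$ replaced by $\alpha h/T$. The failure probabilities sum to less than $\alpha$, and the logarithm in $\varepsilon_1$ at most doubles. Let $C_m$ be the constant in Eq. (8). Intersect the intervals $\hat K(t)\pm2C_mE(h)$ in order of increasing $h$, stopping before the intersection becomes empty. Return any remaining point.

Suppose that one of these resolutions has $\mathcal B(h)\le\mathcal S(h)$. Since $\mathcal B$ increases and $\mathcal S$ decreases with $h$, all intervals up to this one contain $K(t)$. The returned point therefore lies in the interval for $h$, and its error is at most $4C_mE(h)$. This is at most $C\mathcal S(h)$ when $\varepsilon_1\le J(h)/4$, so Eq. (8) is attained without knowing $L$.

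## Appendix D: The lower bound for glassy kernels

We use Theorem 2.5 of Ref. [22]. Consider hypotheses $0,\dots,M$, with $M\ge2$, at mutual distance at least $\theta$. Suppose that each has Kullback–Leibler (KL) divergence at most $\beta\ln M$ from hypothesis $0$, where $\beta<1/8$. Then any estimator errs by at least $\theta/2$, under some hypothesis, with probability at least

$$\frac{\sqrt M}{1+\sqrt M}\left(1-2\beta-\sqrt{2\beta/\ln M}\right).$$

For $\beta=0.01$ this exceeds $1/3$. In our model the divergence is $\sum_id_i^2/(2\sigma^2)$, where $d_i$ is the difference between the noiseless data.

*The hypotheses.* Norms in this appendix are on $(0,\infty)$. Fix a smooth $\eta$ supported in $(0,1)$ with $\|\eta''\|_\infty=1$. Set $\theta=c\min\{\mathcal B(h),\mathcal S(h)\}$ and $M=\lfloor T/2h\rfloor$. For $j=1,\dots,M$, define

$$K_j=K_0+\chi_j,\qquad\chi_j(t)=\theta\,\eta''\!\left(\frac{t-T/2}{h}-j+1\right).$$

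The perturbations have disjoint supports in $[T/2,T]$, so the kernels are at mutual distance at least $\theta$. For small $c$ we have $|\chi_j^{(m)}|\le\frac12LT^{-m}$ and $|\chi_j'|\le\mathcal B(h)/4h$. Hence $K_j\in\mathcal N$.

*The change in the data.* Let $U=J_0'$. It is nonnegative and nonincreasing because $F_0$ is decreasing and convex, and its mass on $[0,h]$ is $J_0(h)$. Convolve Eq. (2) for $K_j$ with $U$, and use $U*G_0=H$. The difference $d=J_j-J_0$ then satisfies

$$d+w*d=-\frac{U*U*\chi_j}{\Omega},\qquad w=\frac{U*\chi_j'}{\Omega}.$$

By Eq. (B1) and the second hypothesis, $\|w\|_1\le C\theta J_0(h)/\Omega\le1/2$ for small $c$.

The function $\chi_j$ is the second derivative of a bump of width $h$, so Eq. (B1) can be applied twice to $U*U*\chi_j$ and to its derivative. Summing the Neumann series for $d$ gives

$$\|d\|_2+h\|d'\|_2\le C\theta\sqrt h\,J_0(h)^2/\Omega.$$

The function $d$ vanishes before $T/2$, and later cells have length at least $\Delta$. For both point values and averages,

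$$d_i^2\le\frac2\Delta\int_{I_i}d^2+2\Delta\int_{I_i}d'^2.$$

For point values this follows by comparing $d(t_i)$ with $d$ on $[t_i-\Delta,t_i]$, and for averages it follows from Cauchy–Schwarz. Summing over all cells and using $\Delta\le h$, we obtain

$$\mathrm{KL}\le C\,\frac{\theta^2J_0(h)^4\,h}{\Omega^2\sigma^2\Delta}.$$

The first hypothesis gives $\varepsilon_1\le C\sigma\sqrt{(\Delta/h)\ln(T/h)}$, so $\mathrm{KL}\le Cc^2\ln(T/h)$. Admissibility gives $T/h\ge16$ and hence $\ln M\ge\frac12\ln(T/h)$. For small $c$ the divergence is at most $0.01\ln M$, which proves Theorem 3. ∎

## Appendix E: The lower bound for equilibrium kernels

We construct two kernels in $\mathcal E$ that differ strongly but give almost the same data. Norms are again on $(0,\infty)$. Put

$$r=K_*/\Omega\ge1,\qquad\Lambda=rT/h,\qquad K_0(t)=K_*e^{-t/T}\cos(t/h).$$

The distributional derivative $A=G_0'$ obeys $A*J_0'=\delta$. It splits as $A=A_1+A_2$, with

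$$A_1=\frac{\delta'}\Omega+(1+r)\delta,\qquad A_2(t)=-\frac rh\,e^{-t/T}\left[\sin\frac th+\frac hT\cos\frac th\right],$$

and $\|A_2\|_1\le2\Lambda$. Fix a nonzero smooth $\eta$ with $0\le\eta\le1$, supported in $(1/2,3/4)$. Define

$$\varphi(t)=\theta\,\eta(t/T)\cos\left(\frac{T-t}h-\frac32\right),\qquad\theta=c\min\left\{\frac\sigma{\sqrt N},\frac h{\Lambda T}\right\},$$

so that $\Omega\Lambda^2\theta=cR$.

Each derivative of $\varphi$ costs a factor $C/h$, and $1/(\Omega h)\le r$. Each application of $A_1$ therefore costs a factor $Cr=C\Lambda h/T$. With $w=A*\varphi'$, we obtain

$$\|w\|_1\le C\Lambda\theta T/h\le Cc,\qquad\|A*A*\varphi\|_\infty\le C\Lambda^2\theta, \tag{E1}$$

$$\|(A*A-A_2*A_2)*\varphi\|_\infty\le C\Lambda^2\theta\,h/T. \tag{E2}$$

*The second kernel.* For small $c$ we have $\|w\|_1\le1/2$. The equation

$$D=A*A*\varphi+w*D$$

then has a bounded, continuous and integrable solution, which vanishes before $T/2$. Set $K_1=K_0+\Omega D$. Convolving the equation with $J_0'$ gives $D*J_0'=G_0*\varphi'+D*\varphi'$. Thus $(G_0+D)*(J_0'-\varphi')=H$, and the correlation function of $K_1$ is exactly $F_1=F_0+\varphi$.

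*Both kernels belong to $\mathcal E$.* Both equal $K_*$ at $t=0$. Let a tilde denote the one-sided Fourier transform. For $\omega\ge0$, put $x=1+T|\omega-1/h|$. Direct calculation gives

$$\operatorname{Re}\tilde K_0\ge\frac{K_*T}{2x^2},\qquad|\tilde A|\le C\Lambda x,\qquad|\tilde\varphi|\le\frac{C\theta T}{x^4}.$$

Since $\tilde D=\tilde A^2\tilde\varphi/(1-\tilde w)$, we have $\Omega|\tilde D|\le C\Omega\Lambda^2\theta T/x^2\le CcK_*T/x^2$. For small $c$, therefore, $\operatorname{Re}\tilde K_1\ge0$. The even extensions of $K_0$ and $K_1$ are continuous and integrable with nonnegative Fourier transforms, so they are positive definite.

*The kernels are far apart.* For $0\le t\le T$, evaluating the trigonometric convolutions gives

$$(A_2*A_2)(t)=-\frac{r^2}{2h^2}\left[t\,e^{-t/T}\cos\frac th+O(h)\right].$$

The window $\psi$ is symmetric about $3h/2$. For $t\ge3h$, convolution with it replaces $\cos(t/h)$ in this formula by $\zeta\cos(t/h-3/2)$, where

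$$\zeta=\int\psi(u)\cos(u/h-3/2)\,du\ge\cos(3/2)>0.$$

The variation of $te^{-t/T}$ across the window is absorbed in the $O(h)$ term. The resulting cosine is in phase with $\varphi(T-t)$. Averaging its square gives

$$(A_2*A_2*\psi*\varphi)(T)=-\Lambda^2\theta\,[c_1+O(h/T)],\qquad c_1=\frac\zeta4\int\eta(u)(1-u)e^{u-1}du>0.$$

By Eqs. (E1) and (E2), replacing $A_2*A_2*\varphi$ by $D$ changes this by at most $C\Lambda^2\theta(h/T+c)$. For small $c_0$ and $c$, it follows that

$$|(K_1*\psi)(T)-(K_0*\psi)(T)|\ge\tfrac12c_1\Omega\Lambda^2\theta=\tfrac12c_1cR.$$

*The data are close.* The noiseless data differ in at most $N$ cells, and by at most $\theta$ in each. Hence $\mathrm{KL}\le N\theta^2/(2\sigma^2)\le c^2/2$. By Pinsker's inequality, any test between the two kernels fails under one of them with probability at least $(1-\sqrt{\mathrm{KL}/2})/2$, which exceeds $1/3$ for small $c$. An estimate within $c_1cR/4$ of the truth would identify the correct kernel. This proves Theorem 4(b). ∎
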